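\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The Mazur--Ulam property for JBW$^*$-triples]{A short proof of the Mazur--Ulam property for JBW$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B04, Secondary 17C65, 46B20, 46L70.}
\keywords{Tingley's problem; Mazur--Ulam property; JBW$^*$-triples; Bergman operator}

\begin{abstract}
We give a short proof that every surjective isometry from the unit sphere of a JBW$^*$-triple onto the unit sphere of a real Banach space extends to a surjective real linear isometry. The argument needs no bidual, no classification and no fixed point theorem, and it treats all ranks greater than one at once. Its main step shows that every extreme point of the closed unit ball is joined, by a segment lying in the unit sphere, to the face of any given non-zero, non-complete tripotent.
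\end{abstract}

\maketitle

\section{Introduction}

D. Tingley asked in \cite{Ting} whether a surjective isometry $\Delta:S(X)\to S(Y)$ between the unit spheres of two Banach spaces must be the restriction of a real linear isometry of $X$ onto $Y$. In the terminology of L. Cheng and Y. Dong \cite{ChDo}, the space $X$ has the \emph{Mazur--Ulam property} if this holds for every $Y$ and every $\Delta$.\smallskip

M. Mori and N. Ozawa \cite{MO} established this property for unital C$^*$-algebras and real von Neumann algebras. J. Becerra-Guerrero, M. Cueto-Avellaneda, F.J. Fern\'andez-Polo and A.M. Peralta then obtained it for JBW$^*$-triples of rank one or of rank at least three, and in fact for all JBW$^*$-triples other than the Cartan factors of rank two \cite[Theorem 4.14, Proposition 4.15 and Remark 4.16]{BCFP}. Their proof goes through the bidual. It uses the description of norm closed faces by compact tripotents, triple versions of Kadison's transitivity theorem and Urysohn's lemma, the atomic decomposition, and a case analysis in Cartan factors. The factors of rank two were settled by O.F.K. Kalenda and A.M. Peralta \cite{KP} with further arguments specific to that rank.\smallskip

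A recent preprint of OpenAI \cite{OAI} solves Tingley's problem for arbitrary Banach spaces, and so gives a second proof of these results. There the largest error made by the radial extension of $\Delta$ is realized in an ultrapower. An invariant convex set of directions is constructed, a return map on it is shown to contract the measure of noncompactness, and Darbo's fixed point theorem produces two aligned chords. These are finally ruled out by estimates in several parameter ranges.\smallskip

The purpose of this note is to give a short and direct proof for all JBW$^*$-triples (see Corollary \ref{c all}). Only the proof is new, and it does not cover general Banach spaces. It uses no result from \cite{BCFP}, \cite{KP}, \cite{MO} or \cite{OAI}. Apart from Mankiewicz's theorem, its tools are the classical facts on triples listed in section \ref{sec:2}.\smallskip

In section \ref{sec:3} we show that $\Delta$ is affine on each segment contained in the sphere. This is known from \cite[Proposition 4.6]{BCFP}, but we reach it without any theory of compact tripotents. One step, Lemma \ref{l MO}, is a special case of a theorem of Mori and Ozawa, and we prove it by their method.\smallskip

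The new idea appears in section \ref{sec:4}. Given a non-zero, non-complete tripotent $e$ and an extreme point $u$ of the ball, a limit of M\"obius transformations provides a point $b$ in the face of $e$ with $\|u+b\|=2$ (see Proposition \ref{p key}). Differentiating along the segment $[b,u]$ shows that a suitable functional supporting the image of that face takes at $\Delta(u)$ a value which some functional supporting $e$ takes at $u$. Shrinking $e$, we conclude that $\Delta$ respects all linear relations among extreme points. The strategy of comparing support functionals on extreme points comes from \cite{MO} and \cite{BCFP}. Proposition \ref{p key} replaces property $(\mathcal P)$ of \cite{BCFP}, which was the source of the restriction on the rank.

\section{Background on JB$^*$-triples and M\"obius transformations}\label{sec:2}

We write $\B_X$ for the closed unit ball of a Banach space $X$. Let $E$ be a JB$^*$-triple (see \cite{Ka83,Chu}), and put $L(x,y)z=\{x,y,z\}$ and $Q(x)z=\{x,z,x\}$. Recall that $\|\{x,x,x\}\|=\|x\|^3$ and $Q(Q(x)y)=Q(x)Q(y)Q(x)$.\smallskip

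A \emph{tripotent} is an element $e$ with $\{e,e,e\}=e$. For $k=0,1,2$, the Peirce space $E_k(e)$ is the $\frac k2$-eigenspace of $L(e,e)$, and the Peirce projection $P_k(e)$ onto it is contractive. We have $\{E_i(e),E_j(e),E_k(e)\}\subseteq E_{i-j+k}(e)$, where the last space is zero unless $i-j+k\in\{0,1,2\}$, and $E_2(e)$ is orthogonal to $E_0(e)$. The space $E_2(e)$ is a JB$^*$-algebra with unit $e$, and $p\leq e$ means that $p$ is one of its projections. The tripotent $e$ is \emph{complete} if $E_0(e)=\{0\}$. The complete tripotents are precisely the extreme points of $\B_E$, and also its complex extreme points (see \cite[Proposition 3.5]{KU} and \cite[Lemma 4.1]{BKU}).\smallskip

For a non-zero tripotent $e$ and $x\in E$ we set
$$F_e=e+\B_{E_0(e)},\qquad D(e)=\{\varphi\in S(E^*):\varphi(e)=1\},$$
$$I_e(x)=\{\re\varphi(x):\varphi\in D(e)\}.$$
By \cite[Lemmas 1.3 and 1.6, Proposition 1]{FR},
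\begin{equation}\label{eq FR}
F_e=\{x\in\B_E:P_2(e)x=e\},\qquad \varphi=\varphi P_2(e)\ \hbox{ for all }\varphi\in D(e).
\end{equation}
Since $e$ is an extreme point of $\B_{E_2(e)}$, the set $F_e\subseteq S(E)$ is a face of $\B_E$. The members of $D(e)$ are the states of $E_2(e)$ composed with $P_2(e)$. If $0\neq p\leq e$, then $F_e\subseteq F_p$, $D(p)\subseteq D(e)$ and $E_0(e)\subseteq E_0(p)$. The set $I_e(x)$ is a compact interval and, as in any Banach space,
\begin{equation}\label{eq derivative}
\max I_e(x)=\lim_{s\to0^+}\frac{\|e+sx\|-1}{s}.
\end{equation}

The \emph{Bergman operator} of $x,y\in E$ is $B(x,y)=Id-2L(x,y)+Q(x)Q(y)$. It is invertible if and only if $B(y,x)$ is. In that case the \emph{quasi-inverse} $x^y=B(x,y)^{-1}(x-Q(x)y)$ is defined, and
\begin{equation}\label{eq addition}
B(y+z,x)=B(z,x^y)\,B(y,x)\qquad(z\in E)
\end{equation}
(see \cite[\S 3]{Lo75}). If $\|x\|\|y\|<1$, then $B(x,y)$ is invertible and $x^y=\sum_{n\geq0}L(x,y)^nx$. For $\|a\|<1$, the \emph{M\"obius transformation}
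$$g_a(x)=a+B(a,a)^{1/2}\,x^{-a}$$
is holomorphic on a neighbourhood of $\B_E$ and maps $\B_E$ onto itself, with inverse $g_{-a}$ (see \cite[\S 4]{Ka83} and \cite[\S 3.2]{Chu}).\smallskip

It is well known that $g_a$ maps complete tripotents to complete tripotents. Indeed, suppose that $u$ is complete and $g_a(u)$ is not a complex extreme point. Applying $g_{-a}$ to a disc centred at $g_a(u)$, we get a non-constant holomorphic map $h$ from the unit disc into $\B_E$ with $h(0)=u$. The maximum principle gives $\varphi h\equiv1$ for all $\varphi\in D(u)$. Hence $P_2(u)h\equiv u$, and $h$ takes its values in $F_u=\{u\}$, a contradiction.\smallskip

A \emph{JBW$^*$-triple} is a JB$^*$-triple $M$ which is a dual Banach space. In this case each $M_0(e)$ is a JBW$^*$-triple and each $M_2(e)$ is a JBW$^*$-algebra, so spectral projections are available. We need two consequences of the spectral theorem.
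\begin{enumerate}[(S1)]
\item For $a\in S(M)$ and $0<\varepsilon<1$ there is a non-zero tripotent $e\in M$ with $\dist(a,F_e)\leq\varepsilon$. Namely, $a$ is positive in $M_2(r)$, where $r$ is its range tripotent \cite[Lemma 3.3]{ER}, and one takes $e=\chi_{[1-\varepsilon,1]}(a)$.
\item Every point of $\B_M$ is the midpoint of two complete tripotents \cite[Theorem 5]{Sid}.
\end{enumerate}

The next two lemmas allow us to shrink a tripotent.

\begin{lemma}\label{l shrink}
Let $e$ be a non-zero tripotent in a JBW$^*$-triple $M$, and let $x\in M$.
\begin{enumerate}[$(a)$]
\item For each $\varepsilon>0$ there is a non-zero $p\leq e$ such that $I_p(x)$ has length at most $\varepsilon$.
\item If $x\in\B_M\setminus F_e$, there is a non-zero $p\leq e$ such that $1\notin I_p(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P_2(e)x=h+ik$, with $h,k$ self-adjoint in $M_2(e)$. If the spectral projection $p$ of $h$ for a closed interval $J$ is non-zero, then $\re\varphi(x)=\varphi(h)=\varphi(P_2(p)h)\in J$ for all $\varphi\in D(p)$. This gives $(a)$, and it gives $(b)$ unless $h=e$. But if $h=e$ and $\|x\|\leq1$, then $\|e+ik\|\leq1$ forces $k=0$, so $x\in F_e$ by \eqref{eq FR}.
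\end{proof}

\begin{lemma}\label{l noncomplete}
Let $M$ be a JBW$^*$-triple which is not a Hilbert space. Then below every non-zero tripotent $e$ there is a non-zero tripotent which is not complete.
\end{lemma}

\begin{proof}
If $M_2(e)\neq\mathbb Ce$, take any projection $p\neq0,e$ in $M_2(e)$ and note that $0\neq e-p\in M_0(p)$. If $M_2(e)=\mathbb Ce$, we claim that $e$ itself is not complete. Otherwise $M=\mathbb Ce\oplus M_1(e)$, and each $x\in M_1(e)$ satisfies $\{x,e,x\}=0$ and $\{x,x,e\}=q(x)e$, where $q$ is a non-negative quadratic form \cite[Lemma 1.5]{FR}. The Jordan identity applied to $L(x,e)\{e,x,x\}$ gives $\{x,x,x\}=2q(x)x$. So for $z=\lambda e+x$ we get $\{z,z,z\}=(|\lambda|^2+2q(x))z$. Therefore $\|z\|^2=|\lambda|^2+2q(x)$, and $M$ is a Hilbert space.
\end{proof}

\section{Segments in the unit sphere of a JBW$^*$-triple}\label{sec:3}

We begin with a metric description of the faces $F_e$. For a point $x$ in the unit sphere of a Banach space $X$, let
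$$C(x)=\{y\in S(X):\|y-z\|=2\hbox{ for every }z\in S(X)\hbox{ with }\|x-z\|=2\}.$$
Clearly $\Delta(C(x))=C(\Delta(x))$ for every surjective isometry $\Delta:S(X)\to S(Y)$. The following lemma takes the place of the theorem on the preservation of maximal faces in \cite[Lemma 5.1]{ChDo} and \cite[Lemma 3.5]{Tan}.

\begin{lemma}\label{l convex}
The set $C(x)$ is convex.
\end{lemma}

\begin{proof}
Put $\St(x)=\{s\in S(X):\|x+s\|=2\}$. A unit vector $y$ belongs to $C(x)$ if and only if $\St(x)\subseteq\St(y)$. Also, $s\in\St(x)$ if and only if some norm-one real functional equals $1$ at both $x$ and $s$.

Let $y_1,y_2\in C(x)$ and $s\in\St(x)$. Since $\frac12(x+s)\in\St(x)\subseteq\St(y_1)$, some norm-one functional equals $1$ at $x$, $s$ and $y_1$. Hence $\frac12(s+y_1)\in\St(x)\subseteq\St(y_2)$, and some norm-one functional equals $1$ at $s$, $y_1$ and $y_2$. So every $y\in[y_1,y_2]$ is a unit vector with $s\in\St(y)$.
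\end{proof}

\begin{lemma}\label{l faces}
Let $e$ be a non-zero tripotent in a JBW$^*$-triple $M$. Then $F_e=C(e)$. Consequently, $\Delta(F_e)$ is convex for every surjective isometry $\Delta:S(M)\to S(Y)$.
\end{lemma}

\begin{proof}
Let $y\in F_e$ and $s\in\St(e)$. Some $\varphi\in D(e)$ satisfies $\varphi(s)=1$, and $\varphi(y)=1$ by \eqref{eq FR}. Thus $s\in\St(y)$. If $y\in S(M)\setminus F_e$, the tripotent $p$ given by Lemma \ref{l shrink}$(b)$ lies in $\St(e)$ but not in $\St(y)$.
\end{proof}

Mankiewicz's theorem \cite{Man} says, in particular, that every surjective isometry from the closed unit ball of a normed space onto itself is affine. The next statement is the case of \cite[Theorem 2]{MO} that we need. We include the argument of Mori and Ozawa, which is shorter under our hypothesis.

\begin{lemma}\label{l MO}
Let $X$ be a Banach space such that every point of $\B_X$ is the midpoint of two extreme points of $\B_X$. Then every isometry $T$ from $\B_X$ onto a convex subset $K$ of a normed space is affine.
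\end{lemma}

\begin{proof}
We may assume that $T(0)=0$. Let $a,b\in\B_X$ be such that $b-a$ is a multiple of an extreme point, and let $0<t<1$. The point $x$ with $T(x)=(1-t)T(a)+tT(b)$ satisfies $\|x-a\|=t\|b-a\|$ and $\|b-x\|=(1-t)\|b-a\|$. Extremality forces $x=(1-t)a+tb$. So $T$ is affine on $[a,b]$.

Let $u$ be an extreme point and let $\|x\|,|t|\leq\frac12$. Since $T$ is affine on $[x-\frac u2,x+\frac u2]$ and on $[0,u]$,
$$\|T(x+tu)-T(x)-tT(u)\|=2|t|\,\big\|T(x+\tfrac u2)-T(\tfrac u2)-T(x)\big\|\leq4|t|\|x\|.$$
Adding up these inequalities, we obtain
$$\Big\|T\Big(\sum_jt_ju_j\Big)-\sum_jt_jT(u_j)\Big\|\leq4\Big(\sum_j|t_j|\Big)^2$$
for extreme points $u_j$ and real numbers $t_j$ with $\sum_j|t_j|\leq\frac12$. Scaling the $t_j$ down to zero, we see that $\sum_jt_ju_j=0$ implies $\sum_jt_jT(u_j)=0$. Hence there is a real linear map $R$ on $X$ which agrees with $T$ at the extreme points. Writing $x=\frac{\|x\|}2(u_1+u_2)$, we get $\|T(x)-R(x)\|\leq4\|x\|^2$ for $\|x\|\leq\frac12$. In particular $R$ is an isometry, and $R(\B_X)$ is closed.

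By convexity, $R(\B_X)\subseteq K$. Conversely, if $y\in K$ and $0<t\leq\frac12$, then $ty=T(x)$ for some $x$ with $\|x\|\leq t$, and $\|y-R(x/t)\|\leq4t$. Therefore $K=R(\B_X)$, and Mankiewicz's theorem applies to $R^{-1}T$.
\end{proof}

\begin{proposition}\label{p segments}
Let $M$ be a JBW$^*$-triple, let $Y$ be a real Banach space, and let $\Delta:S(M)\to S(Y)$ be a surjective isometry. Then $\Delta$ is affine on every segment $[x,y]$ contained in $S(M)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{l faces} and \ref{l MO} and by (S2), applied to $M_0(e)$, the map $\Delta$ is affine on $F_e$ for every non-zero tripotent $e$. By (S1) there are non-zero tripotents $e_n$ with $\dist(\frac{x+y}2,F_{e_n})\to0$. They define a tripotent $e$ in the JB$^*$-triple $\ell_\infty(M)/c_0(M)$, where we identify $M$ with the constant sequences. In this triple, $\frac{x+y}{2}$ belongs to the face $F_e$, and hence so do $x$ and $y$. This means that $e_n+P_0(e_n)x\to x$ and $e_n+P_0(e_n)y\to y$ in norm. Both approximants lie in $F_{e_n}$, so the conclusion follows from the continuity of $\Delta$.
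\end{proof}

\section{The Mazur--Ulam property for JBW$^*$-triples}\label{sec:4}

The following result is the heart of the proof. Its ingredients have classical finite dimensional counterparts: see \cite{Lo77} for M\"obius transformations and boundary faces, and \cite{CN} for the relation between common faces and the invertibility of the Bergman operator.

\begin{proposition}\label{p key}
Let $e$ be a non-zero, non-complete tripotent in a JB$^*$-triple $E$, and let $u\in E$ be a complete tripotent. Then $\|u+b\|=2$ for some $b\in F_e$.
\end{proposition}

\begin{proof}
Since $u^{u/2}=2u$, formula \eqref{eq addition} gives $B(\frac{u+b}2,u)=B(b,u)B(\frac u2,u)$ for every $b\in E$. Therefore
\begin{equation}\label{eq transversal}
\|u+b\|<2\ \Longrightarrow\ B(b,u)\hbox{ is invertible.}
\end{equation}
If $\|u+e\|=2$ we take $b=e$. Otherwise $x=u^e$ exists by \eqref{eq transversal}, and $u^{te}\to x$ as $t\to1^-$. For $0<t<1$, the element
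$$g_{-te}(u)=-te+\Big(P_0(e)+\sqrt{1-t^2}\,P_1(e)+(1-t^2)P_2(e)\Big)u^{te}$$
is a complete tripotent. As $t\to1^-$ it converges in norm to $-e+y$, where $y=P_0(e)x$. Complete tripotents form a closed set, being defined by the equations $\{v,v,v\}=v$ and $B(v,v)=0$. So $-e+y$ is a complete tripotent. It follows that $y$ is a tripotent, and $y\neq0$ because $e$ is not complete.

Put $b=e+y\in F_e$. By the Peirce rules, $Q(y)x=Q(y)y=y$. Hence $Q(y)Q(x)y=Q(y)Q(x)Q(y)y=Q(Q(y)x)y=y$, and
$$B(y,x)y=y-2y+y=0.$$
Thus $B(b,u)=B(y,x)B(e,u)$ is not invertible, and $\|u+b\|=2$ by \eqref{eq transversal}.
\end{proof}

\begin{remark}{\rm
Let $u=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ be a unitary block matrix with $1-\alpha$ invertible, and let $e=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. Then $y$ is the Schur complement $\delta+\gamma(1-\alpha)^{-1}\beta$. The matrix $u-b$ has the same rank as $e$, so the unitaries $u$ and $b$ agree on a unit vector.}
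\end{remark}

We can now compare the functionals supporting $F_e$ and $\Delta(F_e)$.

\begin{proposition}\label{p functional}
Let $M$ be a JBW$^*$-triple, let $Y$ be a real Banach space, and let $\Delta:S(M)\to S(Y)$ be a surjective isometry. For each non-zero, non-complete tripotent $e\in M$ there is $\psi\in S(Y^*)$ such that $\psi\Delta=1$ on $F_e$ and $\psi\Delta(u)\in I_e(u)$ for every complete tripotent $u\in M$.
\end{proposition}

\begin{proof}
The sets $\Delta(F_e)$ and $\Delta(F_{-e})$ are convex by Lemma \ref{l faces}, and the distance between them is $2$. The Hahn--Banach theorem gives $\psi\in S(Y^*)$ with $\psi\Delta=1$ on $F_e$ and $\psi\Delta=-1$ on $F_{-e}$.

Let $u$ be a complete tripotent, and take $b\in F_e$ as in Proposition \ref{p key}, so that $[b,u]\subseteq S(M)$. For $0<t<1$ put
$$x_t=(1-t)b+tu,\qquad z_t=-e+P_0(e)x_t\in F_{-e}.$$
Then $x_t-z_t=(2-t)e+tu'$, where $u'=u-P_0(e)u$. By Proposition \ref{p segments},
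$$2-t+t\,\psi\Delta(u)=\psi\big(\Delta(x_t)-\Delta(z_t)\big)\leq\|(2-t)e+tu'\|.$$
With $s=t/(2-t)$, this reads $\psi\Delta(u)\leq(\|e+su'\|-1)/s$. Letting $t\to0^+$ and using \eqref{eq derivative} and \eqref{eq FR}, we get
$$\psi\Delta(u)\leq\max I_e(u')=\max I_e(u).$$
The same argument applied to $-e$ and $-\psi$ gives $\psi\Delta(u)\geq\min I_e(u)$.
\end{proof}

\begin{theorem}\label{t main}
Let $M$ be a JBW$^*$-triple which is not a Hilbert space, and let $Y$ be a real Banach space. Then every surjective isometry $\Delta:S(M)\to S(Y)$ extends to a surjective real linear isometry from $M$ onto $Y$.
\end{theorem}

\begin{proof}
Let $u_1,\dots,u_n$ be complete tripotents, and let $\lambda_1,\dots,\lambda_n$ be real numbers with $\sum_j\lambda_ju_j=0$. We claim that $\sum_j\lambda_j\Delta(u_j)=0$. If not, after rescaling we have $\sum_j\lambda_j\Delta(u_j)=\Delta(a)$ for some $a\in S(M)$.

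Fix $0<\varepsilon<1$, and use (S1) to choose a non-zero tripotent $e$ with $\dist(a,F_e)\leq\varepsilon$. Passing to a smaller non-zero tripotent enlarges $F_e$ and $M_0(e)$, and shrinks each $I_e(u_j)$. So, by Lemma \ref{l noncomplete} and $n$ applications of Lemma \ref{l shrink}$(a)$, we may also assume that $e$ is not complete and that each $I_e(u_j)$ has length at most $\varepsilon$. Take $\psi$ as in Proposition \ref{p functional}, and any $\varphi\in D(e)$. Then
$$1-\varepsilon\leq\psi\Delta(a)=\sum_j\lambda_j\big(\psi\Delta(u_j)-\re\varphi(u_j)\big)\leq\varepsilon\sum_j|\lambda_j|.$$
This is false for small $\varepsilon$, which proves the claim.

By the claim and (S2), there is a real linear map $T:M\to Y$ which agrees with $\Delta$ on the complete tripotents. Each $x\in S(M)$ is the midpoint of two complete tripotents $u$ and $v$, and then $[u,v]\subseteq S(M)$. Proposition \ref{p segments} gives $\Delta(x)=\frac12(\Delta(u)+\Delta(v))=T(x)$. Thus $T$ extends $\Delta$. As it maps $S(M)$ onto $S(Y)$, it is a surjective isometry.
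\end{proof}

It remains to consider Hilbert spaces, which are the JBW$^*$-triples of rank one. Here we follow \cite[Proposition 4.15]{BCFP}. For completeness we include the arguments for the two results quoted there, due to M.M. Day \cite[Theorem 2.1]{Day} and G.G. Ding \cite{Ding}.

\begin{proposition}\label{p Hilbert}
Every Hilbert space $H$ has the Mazur--Ulam property.
\end{proposition}

\begin{proof}
Regard $H$ as a real space, and let $\Delta:S(H)\to S(Y)$ be a surjective isometry. The only point of $S(H)$ at distance $2$ from $x\in S(H)$ is $-x$, so $\Delta(-x)=-\Delta(x)$. Hence $\|y+z\|^2+\|y-z\|^2=4$ for all $y,z\in S(Y)$.

In a two-dimensional subspace $V$ of $Y$, let $|\cdot|\leq\|\cdot\|$ be the Euclidean norm given by the centred ellipse of least area containing $\B_V$. The contact set $K=\{y\in V:|y|=\|y\|=1\}$ is closed and symmetric, and by minimality it contains two independent vectors. For independent $y,z\in K$,
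$$4=|y+z|^2+|y-z|^2\leq\|y+z\|^2+\|y-z\|^2=4,$$
so $(y+z)/|y+z|\in K$. A maximal open arc of the ellipse missing $K$ would therefore have its midpoint in $K$. Thus $K$ is the whole ellipse, and $Y$ satisfies the parallelogram law.

Now $\Delta$ preserves the inner products of unit vectors, since these are determined by distances. So $\|\sum_j\lambda_j\Delta(x_j)\|=\|\sum_j\lambda_jx_j\|$ for all $x_j\in S(H)$ and real $\lambda_j$, and $\Delta$ extends to a surjective linear isometry.
\end{proof}

A linear map is determined by its values on the unit sphere, so Theorem \ref{t main} and Proposition \ref{p Hilbert} give the main results of \cite{BCFP} and \cite{KP} together.

\begin{corollary}\label{c all}
Let $M$ be a JBW$^*$-triple of any rank. Every surjective isometry from the unit sphere of $M$ onto the unit sphere of a real Banach space $Y$ has a unique extension to a surjective real linear isometry from $M$ onto $Y$. $\hfill\Box$
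\end{corollary}

\begin{thebibliography}{99}

\bibitem{BCFP} J. Becerra-Guerrero, M. Cueto-Avellaneda, F.J. Fern\'andez-Polo, A.M. Peralta, On the extension of isometries between the unit spheres of a JBW$^*$-triple and a Banach space, \emph{J. Inst. Math. Jussieu} \textbf{20} (2021), 277--303. arXiv:1808.01460.

\bibitem{BKU} R. Braun, W. Kaup, H. Upmeier, A holomorphic characterization of Jordan C$^*$-algebras, \emph{Math. Z.} \textbf{161} (1978), 277--290.

\bibitem{ChDo} L. Cheng, Y. Dong, On a generalized Mazur--Ulam question: extension of isometries between unit spheres of Banach spaces, \emph{J. Math. Anal. Appl.} \textbf{377} (2011), 464--470.

\bibitem{Chu} C.-H. Chu, \emph{Jordan Structures in Geometry and Analysis}, Cambridge Tracts in Math. 190, Cambridge University Press, 2012.

\bibitem{CN} J.-L. Clerc, K.-H. Neeb, Orbits of triples in the Shilov boundary of a bounded symmetric domain, \emph{Transform. Groups} \textbf{11} (2006), 387--426.

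\bibitem{Day} M.M. Day, Some characterizations of inner-product spaces, \emph{Trans. Amer. Math. Soc.} \textbf{62} (1947), 320--337.

\bibitem{Ding} G.G. Ding, The 1-Lipschitz mapping between the unit spheres of two Hilbert spaces can be extended to a real linear isometry of the whole space, \emph{Sci. China Ser. A} \textbf{45} (2002), 479--483.

\bibitem{ER} C.M. Edwards, G.T. R\"uttimann, Compact tripotents in bi-dual JB$^*$-triples, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{120} (1996), 155--173.

\bibitem{FR} Y. Friedman, B. Russo, Structure of the predual of a JBW$^*$-triple, \emph{J. Reine Angew. Math.} \textbf{356} (1985), 67--89.

\bibitem{KP} O.F.K. Kalenda, A.M. Peralta, Extension of isometries from the unit sphere of a rank-2 Cartan factor, \emph{Anal. Math. Phys.} \textbf{11} (2021), Paper No. 15. arXiv:1907.00575.

\bibitem{Ka83} W. Kaup, A Riemann mapping theorem for bounded symmetric domains in complex Banach spaces, \emph{Math. Z.} \textbf{183} (1983), 503--529.

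\bibitem{KU} W. Kaup, H. Upmeier, Jordan algebras and symmetric Siegel domains in Banach spaces, \emph{Math. Z.} \textbf{157} (1977), 179--200.

\bibitem{Lo75} O. Loos, \emph{Jordan Pairs}, Lecture Notes in Math. 460, Springer, 1975.

\bibitem{Lo77} O. Loos, \emph{Bounded Symmetric Domains and Jordan Pairs}, Lecture notes, University of California, Irvine, 1977.

\bibitem{Man} P. Mankiewicz, On extension of isometries in normed linear spaces, \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.} \textbf{20} (1972), 367--371.

\bibitem{MO} M. Mori, N. Ozawa, Mankiewicz's theorem and the Mazur--Ulam property for C$^*$-algebras, \emph{Studia Math.} \textbf{250} (2020), 265--281.

\bibitem{OAI} OpenAI, A positive solution to Tingley's problem, preprint, September 23, 2026, \url{https://github.com/openai/math}.

\bibitem{Sid} A.A. Siddiqui, Average of two extreme points in JBW$^*$-triples, \emph{Proc. Japan Acad. Ser. A Math. Sci.} \textbf{83} (2007), 176--178.

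\bibitem{Tan} R. Tanaka, A further property of spherical isometries, \emph{Bull. Aust. Math. Soc.} \textbf{90} (2014), 304--310.

\bibitem{Ting} D. Tingley, Isometries of the unit sphere, \emph{Geom. Dedicata} \textbf{22} (1987), 371--378.

\end{thebibliography}

\end{document}
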